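\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\re}{\mathrm{re}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\FPdim}{FPdim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
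\setlist[enumerate,1]{label=\textnormal{(\arabic*)},leftmargin=*,itemsep=3pt}

\title{Root systems and Hilbert series of Nichols algebras\\ in braided monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach a root system and a root factorization to the Nichols algebra of
every finite tuple of simple objects in an abelian rigid braided monoidal
category. No hypothesis on reflections or on semisimplicity is needed.
If all reflections exist, the associated semi-Cartan graph is a Cartan graph.
In a braided fusion category over $\mathbb C$, we show that all zeros of the
Hilbert series of a finite Nichols algebra are roots of unity. In particular,
finite-dimensional complex Nichols algebras over finite groups have
cyclotomic Hilbert series.

As applications, we classify the finite Nichols algebras in $SU(2)_k$ for
every $k$. Only the trivial one exists in $PSU(2)_k$ for odd $k$, in
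$SU(2)_{4m}$, and for the Virasoro minimal models $\mathcal M(2,p)$.
\end{abstract}

\section{Introduction}

The Weyl groupoid of a Nichols algebra goes back to Heckenberger~\cite{Hec06}
in the diagonal case, and to Andruskiewitsch, Heckenberger and
Schneider~\cite{AHS10} for semisimple Yetter--Drinfeld modules over a Hopf
algebra. Heckenberger and Schneider~\cite{HS10} defined a root system when all
tensor powers of the generating module are semisimple. The Cartan graph
axioms, the root factorization for finite Cartan graphs and the resulting
finiteness criterion are proved over Hopf algebras in~\cite{HS20}, and over
coquasi-Hopf algebras by Li and Liu~\cite{LiLiu,LiCartan}.

Li~\cite{Li} recently constructed reflections in an arbitrary essentially
small abelian rigid braided monoidal category $\C$. He showed that a tuple
admitting all reflections has a semi-Cartan graph. We strengthen this in two
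ways: the graph is a Cartan graph, and the root system exists whether or not
the reflections do.

Let $M=(M_i)_{i\in I}$ be a finite tuple of simple objects of $\C$.
To each additive map $\lambda:\Z^I\to\mathbb R$ we associate a Hopf algebra
$\B(M)^\lambda$, the wall algebra, which is a subalgebra of $\B(M)$.
Theorem~\ref{wall:reflection} refines the reflection theorem of~\cite{Li} to
isomorphisms of Hopf algebras
\[
 \B(M)^\lambda\cong\B(R_i(M))^{\lambda s_i}\qquad(\lambda(e_i)\ne0).
\]
The nontrivial wall algebras define a set of roots $\Phi(M)$, and $\B(M)$ is
an ordered product of wall algebras indexed by the positive roots
(Theorem~\ref{root:general}). The wall algebra of a real root $\beta$ is the
Nichols algebra of a simple object $M_\beta$. This gives the Cartan graph
axioms (Theorem~\ref{root:cartan}). By Theorem~\ref{root:finite}, $\Phi(M)$ is
finite exactly when $M$ admits all reflections and has finitely many real
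roots, and then
\[
 \B(M)\cong\bigotimes_{\beta\in\Phi_+(M)}\B(M_\beta).
\]
Factorization by slopes is not a new idea. Baumann~\cite[Section~2]{Baumann}
carries out the Harder--Narasimhan procedure for connected graded bialgebras
over a field, and Theorem~\ref{wall:factor} is a braided categorical version
of it. The map in Theorem~\ref{wall:reflection} is modelled on the Lusztig-type
maps of~\cite{HS20,LiLiu}.

Root systems give no information on the Nichols algebra of a simple object.
Lentner and Lochmann~\cite{LL} observed that the Hilbert series and graded
characters of the known finite-dimensional Nichols algebras over groups factor
into cyclotomic polynomials, and that the root system cannot explain this.
Factorizations of this kind appear as a hypothesis in~\cite{GHV}.
Theorem~\ref{hilb:cyclotomic} proves the phenomenon in general. If $\B(V)$ is
finite in a braided fusion category over $\mathbb C$, and $\chi$ is any
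character of the Grothendieck ring, then
\[
 \sum_{n\ge0}\chi\bigl(\B(V)(n)\bigr)t^n=\prod_{j}(1-\zeta_jt)
 \qquad\text{with roots of unity }\zeta_j.
\]
The proof identifies the left side with the value of a Shapovalov morphism in
top degree, by a braided form of Radford's trace formula~\cite{Radford}.
Shapovalov determinants and morphisms for Nichols algebras are studied
in~\cite{HY,Wolf}, and Pogorelsky and Vay~\cite{PV} detect simple Verma modules
in top degree. I have not found the identification with the Hilbert series in
the literature.

According to \cite[Theorems~6.4 and~6.5, Corollary~6.6]{Li}, the generating
object of a finite Nichols algebra has length at most one in $PSU(2)_k$ for odd
$k\ge3$, in $SU(2)_{4m}$, and in $\operatorname{Rep}\mathcal M(2,p)$. We show
that it is zero. Moreover, for every level $k$ and every nonzero
$V\in SU(2)_k$,
\[
 \B(V)\text{ finite}\iff
 \begin{cases}
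 V\cong V_k, & k\text{ odd},\\
 V\cong V_k^{\oplus r}\text{ for some }r\ge1, & k\equiv2\pmod4,
 \end{cases}
\]
with no solution when $4\mid k$ (Theorems~\ref{app:su2} and~\ref{app:psu}).

Section~\ref{sec:pre} recalls what we use from~\cite{Li}.
Sections~\ref{sec:wall} and~\ref{sec:root} treat wall algebras and root
systems. Section~\ref{sec:hilb} concerns Hilbert series, and
Section~\ref{sec:app} contains the classification.

\section{Preliminaries}\label{sec:pre}

\subsection{Graded Hopf algebras}

Let $\C$ be an essentially small abelian rigid braided monoidal category. We
take it to be strict and denote its braiding by $c$. The tensor product of
$\D=\Ind(\C)$ is exact and preserves colimits, and objects of $\C$ are finitely
presentable in $\D$ \cite[Section~2.1]{Li}. An object of $\D$ is called finite
if it lies in $\C$. For a graded object with components in $\C$, this means
that almost all components vanish. The dual of a simple object $X\in\C$ is
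simple, and $X^{**}\cong X$.

Fix a finite nonempty set $I$, with standard basis $(e_i)_{i\in I}$ of $\Z^I$.
Write $|\alpha|$ for the sum of the coordinates of $\alpha$. We call
$\alpha\neq0$ primitive if its coordinates are coprime. Every grading below is
supported in the $\N$-span of some basis of $\Z^I$. For a graded coalgebra $H$,
let $\Delta_{\beta,\gamma}:H_{\beta+\gamma}\to H_\beta\ot H_\gamma$ be the
components of the coproduct.

A graded isomorphism $f$ between objects with products and coproducts is an
\emph{anti-isomorphism} if
\begin{equation}\label{pre:anti}
 fm=mc(f\ot f),\qquad \Delta f=c(f\ot f)\Delta.
\end{equation}
If $f$ and $f'$ are anti-isomorphisms with the same target, then $f'^{-1}f$
preserves products and coproducts. A connected graded bialgebra has an
antipode. It is bijective, because the coopposite bialgebra also has one, and
it is an anti-isomorphism.

\subsection{Reflections}

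Let $M=(M_i)_{i\in I}$ be a tuple of simple objects of $\C$. We grade
$\B(M)=\B(\bigoplus_iM_i)$ by $\deg M_i=e_i$. The tuple \emph{admits the $i$-th
reflection} if
\[
 m_{ij}=\sup\{n:(\ad M_i)^n(M_j)\ne0\}
\]
is finite for all $j\ne i$. One then puts $R_i(M)_i=M_i^*$ and
$R_i(M)_j=(\ad M_i)^{m_{ij}}(M_j)$, and defines an involution of $\Z^I$ by
$s_i(e_i)=-e_i$ and $s_i(e_j)=e_j+m_{ij}e_i$.

\begin{theorem}[{\cite[Theorems~3.6, 4.3, 5.7 and Corollary~5.8]{Li}}]\label{pre:li}
Let $A=\B(M_i)$ and $K=\B(M)^{\co A}$.
\begin{enumerate}
\item $\B(M)=K\#A$, and $K$ is the Nichols algebra in ${}_A^A\YD(\D)$ of
$\bigoplus_{j\ne i}\bigoplus_{n\ge0}(\ad M_i)^n(M_j)$.
\item Suppose that $M$ admits the $i$-th reflection. Then $R_i(M)$ is a tuple
of simple objects. It admits the $i$-th reflection with the same $m_{ij}$, and
$R_i^2(M)\cong M$. The object $K$ underlies a Hopf algebra $\Omega_i(K)$ in the
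Yetter--Drinfeld category of $\B(M_i^*)$, with
\begin{equation}\label{pre:omega}
 m_{\Omega_i(K)}=m_K\,c^{\YD}_{K,K}\,c_{K,K}^{-1},\qquad
 \Delta_{\Omega_i(K)}=c_{K,K}\,(c^{\YD}_{K,K})^{-1}\Delta_K,
\end{equation}
where $c^{\YD}$ is the braiding of ${}_A^A\YD(\D)$. The inclusion of the
generators extends to an isomorphism of Hopf algebras
$\Theta_i:\B(R_i(M))\to\Omega_i(K)\#\B(M_i^*)$.
\end{enumerate}
\end{theorem}

Give $\Omega_i(K)$ the grading of $K$, and place $M_i^*$ in degree $-e_i$. The
action and coaction of $\Omega_i(K)$ are obtained by transposing the coaction
and action of $K$, so they are homogeneous. Hence the target of $\Theta_i$ is
$\Z^I$-graded. Inspection of the generators shows that $\Theta_i$ carries degree
$\gamma$ to degree $s_i(\gamma)$; compare the proof of \cite[Lemma~6.1]{Li}.

\section{Wall algebras}\label{sec:wall}
We define the wall algebras of a connected graded Hopf algebra and show that it
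is their ordered product. We then prove that reflections preserve them.

\subsection{Definition and factorization}

Let $H$ be a $\Z^I$-graded coalgebra in $\D$, and let
$\lambda:\Z^I\to\mathbb R$ be additive. Write $H_{\lambda\ge0}$ for the sum of
the $H_\alpha$ with $\lambda(\alpha)\ge0$, and similarly for other conditions.

\begin{definition}
The \emph{wall} of $H$ at $\lambda$ is
\[
 H^\lambda=\bigoplus_{\lambda(\alpha)=0}\
 \bigcap_{\beta+\gamma=\alpha,\ \lambda(\beta)<0}\ker\Delta_{\beta,\gamma}.
\]
It is the largest subobject of $H_{\lambda=0}$ that $\Delta$ maps into
$H_{\lambda\ge0}\ot H_{\lambda\le0}$. We denote by $\Delta^\lambda$ the
component of $\Delta|_{H^\lambda}$ in $H_{\lambda=0}\ot H_{\lambda=0}$.
\end{definition}

It follows from \eqref{pre:anti} that an anti-isomorphism $H\to H'$ maps
$H^\lambda$ onto $H'^{-\lambda}$, and satisfies \eqref{pre:anti} for the
coproducts $\Delta^{\lambda}$ and $\Delta^{-\lambda}$.

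\begin{lemma}
If $H$ is a connected graded Hopf algebra in $\D$, then $H^\lambda$ is a
subalgebra, and $\Delta^\lambda$ makes it a connected graded Hopf algebra in
$\D$.
\end{lemma}

\begin{proof}
The object $H_{\lambda\ge0}\ot H_{\lambda\le0}$ is a subalgebra of $H\ot H$, and
its projection onto $H_{\lambda=0}\ot H_{\lambda=0}$ is multiplicative. So
$H^\lambda$ is a subalgebra and $\Delta^\lambda$ is multiplicative.

Apply $\Delta_{\beta,\gamma}$ with $\lambda(\beta)<0$ to either tensor factor of
$\Delta^\lambda$. By coassociativity, each homogeneous component of the result
factors through some $\Delta_{\beta',\gamma'}$ with
$\lambda(\beta')=\lambda(\beta)$. It therefore vanishes on $H^\lambda$.
Exactness of $\ot$ gives
$\Delta^\lambda(H^\lambda)\subseteq H^\lambda\ot H^\lambda$. Coassociativity and
the counit identities are inherited from $H$, and connectedness provides the
antipode.
\end{proof}

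Fix an injective additive map $\varphi:\Z^I\to\mathbb R$. For
$0\ne\alpha\in\N^I$, put
\[
 \mu(\alpha)=\varphi(\alpha)/|\alpha|,\qquad
 \lambda_\alpha=\varphi-\mu(\alpha)\,|\cdot|.
\]
If $\lambda_\alpha(\beta)=0$, then $\varphi(|\alpha|\beta-|\beta|\alpha)=0$. Thus
$\ker\lambda_\alpha=\Z\alpha$ for primitive $\alpha$, and distinct primitive
vectors in $\N^I$ have distinct slopes $\mu$.

\begin{theorem}\label{wall:factor}
Let $H$ be a connected $\N^I$-graded Hopf algebra in $\D$. Multiplication is an
isomorphism of graded objects
\[
 \bigotimes_{\alpha\in\N^I\ \mathrm{primitive}}H^{\lambda_\alpha}\longrightarrow H,
\]
where the factors are ordered by increasing slope. Only finitely many factors
contribute to each degree.
\end{theorem}

\begin{proof}
Fix $\alpha\ne0$. A \emph{type} is a sequence $\tau=(\alpha_1,\dots,\alpha_k)$
of nonzero elements of $\N^I$ with sum $\alpha$ and
$\mu(\alpha_1)<\dots<\mu(\alpha_k)$. Put
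$H^\tau=\bigotimes_l(H^{\lambda_{\alpha_l}})_{\alpha_l}$. Let
$m_\tau:H^\tau\to H_\alpha$ be the multiplication, and let
$\Delta_\tau:H_\alpha\to\bigotimes_lH_{\alpha_l}$ be the component of the
iterated coproduct. We must show that the $m_\tau$ induce an isomorphism
$\bigoplus_\tau H^\tau\cong H_\alpha$.

Represent $\beta\in\N^I$ by the point $(|\beta|,\varphi(\beta))$. The partial
sums of $\tau$ are the vertices of the graph of a convex piecewise linear
function $p_\tau$ on $[0,|\alpha|]$, and $p_\tau$ determines $\tau$.

The morphism $\Delta_{\beta,\gamma}m_\tau$ is a sum of terms indexed by
decompositions $\alpha_l=\beta_l+\gamma_l$ with $\sum_l\beta_l=\beta$. Each term
factors through $\bigotimes_l\Delta_{\beta_l,\gamma_l}$. For a nonzero term we
have $\varphi(\beta_l)\ge\mu(\alpha_l)|\beta_l|$ for all $l$. Hence, for every
real $s$,
\[
 \varphi(\beta)-s|\beta|\ \ge\ \sum_l(\mu(\alpha_l)-s)|\beta_l|
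 \ \ge\sum_{\mu(\alpha_l)<s}(\mu(\alpha_l)-s)|\alpha_l|
 \ =\ \min_x\,(p_\tau(x)-sx).
\]
So $\beta$ lies on or above the graph of $p_\tau$. Consequently,
$\Delta_{\tau'}m_\tau=0$ unless $p_{\tau'}\ge p_\tau$. If $k\geq2$,
$\beta=\alpha_1$ and $\mu(\alpha_1)<s<\mu(\alpha_2)$, then both inequalities are
equalities. This forces $\beta_1=\alpha_1$ and $\beta_l=0$ for $l>1$. By
induction on $k$, the morphism $\Delta_\tau m_\tau$ is the inclusion of $H^\tau$.

Number the types $\tau_1,\dots,\tau_q$ so that $p_{\tau_a}\le p_{\tau_b}$ implies
$a\le b$, and put $F_b=\bigcap_{a<b}\ker\Delta_{\tau_a}$. Then $F_1=H_\alpha$, and
$F_{q+1}=0$ because $(\alpha)$ is a type. By the previous paragraph,
$m_{\tau_b}$ takes values in $F_b$.

We claim that $\Delta_{\tau_b}(F_b)\subseteq H^{\tau_b}$. Split an entry
$\alpha_l$ of $\tau_b$ as $\beta+\gamma$ with $\lambda_{\alpha_l}(\beta)<0$. The
refined sequence has a partial sum strictly below the graph of $p_{\tau_b}$.
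The lower convex hull of its partial sums is therefore $p_{\tau_a}$ for some
$a<b$, where $\tau_a$ is obtained by merging consecutive entries. The component
of the iterated coproduct for the refined sequence factors through
$\Delta_{\tau_a}$, so it vanishes on $F_b$. Exactness of $\ot$ proves the claim.

Thus $\Delta_{\tau_b}:F_b\to H^{\tau_b}$ has kernel $F_{b+1}$ and section
$m_{\tau_b}$. The theorem follows.
\end{proof}

\subsection{Invariance under reflections}

\begin{lemma}\label{wall:boson}
Let $A$ be a connected Hopf algebra graded by $\N\epsilon$, where
$\epsilon=\pm e_i$. Let $R$ be a $\Z^I$-graded Hopf algebra in ${}_A^A\YD(\D)$
with homogeneous action and coaction. If $\lambda(\epsilon)>0$, then
$(R\#A)^\lambda=R^\lambda$, with the same product and the same $\Delta^\lambda$.
\end{lemma}

\begin{proof}
Let $\pi:R\#A\to A$ be the projection. On $(R\#A)^\lambda$, the second tensor
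factor of the coproduct lies in degrees where $\lambda\le0$. Hence
$(\id\ot\pi)\Delta=\id\ot\eta$ there, and $(R\#A)^\lambda\subseteq R$.

On the subalgebra $R$, the coproduct of $R\#A$ is
$(\id\ot\delta_R)\Delta_R:R\to(R\ot A)\ot R$. Its component in
$(R\ot A_0)\ot R$ is $\Delta_R$. This gives $(R\#A)^\lambda\subseteq R^\lambda$.
Conversely, on $R^\lambda$ the component in $(R_\beta\ot A_{n\epsilon})\ot R$
vanishes unless $\lambda(\beta)\ge0$. In that case
$\lambda(\beta+n\epsilon)\ge0$, with equality only if $n=0$ and
$\lambda(\beta)=0$. This proves the reverse inclusion and the statement on
$\Delta^\lambda$.
\end{proof}

\begin{theorem}\label{wall:reflection}
Suppose that $M$ admits the $i$-th reflection and that $\lambda(e_i)\ne0$. There
is an isomorphism of Hopf algebras in $\D$
\[
 \B(M)^\lambda\cong\B(R_i(M))^{\lambda s_i}
\]
that carries degree $\alpha$ to degree $s_i(\alpha)$.
\end{theorem}

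\begin{proof}
Put $H=\B(M)=K\#\B(M_i)$ and $H'=\Omega_i(K)\#\B(M_i^*)$. In view of $\Theta_i$,
it suffices to find a graded isomorphism $H^\lambda\cong H'^\lambda$.

The antipode $S_K$ is bijective and satisfies \eqref{pre:anti} with $c^{\YD}$ in
place of $c$. By \eqref{pre:omega},
\[
 S_Km_K=m_{\Omega_i(K)}\,c\,(S_K\ot S_K),\qquad
 \Delta_{\Omega_i(K)}S_K=c\,(S_K\ot S_K)\Delta_K.
\]
So $S_K:K\to\Omega_i(K)$ is an anti-isomorphism for the braiding $c$ of $\D$.

Suppose that $\lambda(e_i)>0$. Apply Lemma~\ref{wall:boson} to
$(H,e_i,\lambda)$ and to $(H',-e_i,-\lambda)$. We obtain anti-isomorphisms
\[
 H^\lambda=K^\lambda\xrightarrow{\ S_K\ }\Omega_i(K)^{-\lambda}
 =H'^{-\lambda}\xleftarrow{\ S_{H'}\ }H'^\lambda.
\]
Hence $S_{H'}^{-1}S_K$ is the required isomorphism. If $\lambda(e_i)<0$, the
first case gives $T:H^{-\lambda}\cong H'^{-\lambda}$, and we take
$S_{H'}^{-1}TS_H$.
\end{proof}

\section{Root systems}\label{sec:root}
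We define the roots of an arbitrary tuple $M$ of simple objects. We then compute
the wall algebras of real roots, and deduce the Cartan graph axioms and the
finiteness criterion.

\subsection{Roots of an arbitrary tuple}

\begin{definition}
An additive map $\lambda:\Z^I\to\mathbb R$ is \emph{generic} for a primitive
vector $\alpha$ if $\ker\lambda=\Z\alpha$. A primitive $\alpha\in\N^I$ is a
\emph{positive root} of $M$ if $\B(M)^\lambda\ne\one$ for some $\lambda$ generic
for $\alpha$. We write $\Phi_+(M)$ for the set of positive roots, and
$\Phi(M)=\Phi_+(M)\cup-\Phi_+(M)$.
\end{definition}

If $\lambda$ is generic for $e_i$, then $\B(M)^\lambda=\B(M_i)$. So
$e_i\in\Phi_+(M)$.

\begin{theorem}\label{root:general}
Let $M$ be any finite tuple of simple objects of $\C$.
\begin{enumerate}
\item For each injective $\varphi$, multiplication in order of increasing slope
is a graded isomorphism
$\bigotimes_{\alpha\in\Phi_+(M)}\B(M)^{\lambda_\alpha}\to\B(M)$.
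\item For $j\ne i$ and $n\ge0$, we have $e_j+ne_i\in\Phi(M)$ if and only if
$(\ad M_i)^n(M_j)\ne0$.
\item If $M$ admits the $i$-th reflection, then $s_i(\Phi(M))=\Phi(R_i(M))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem~\ref{wall:factor}. Part (3) follows from
Theorem~\ref{wall:reflection}, since a map generic for a primitive
$\alpha\ne\pm e_i$ does not vanish on $e_i$.

For (2), let $\lambda$ be generic for $\alpha=e_j+ne_i$. The antipode exchanges
the walls at $\lambda$ and $-\lambda$, so we may assume that $\lambda(e_i)>0$.
Then $\B(M)^\lambda=K^\lambda$ by Lemma~\ref{wall:boson}. The object
$(\ad M_i)^n(M_j)$ is primitive in $K$ and has degree $\alpha$, so it lies in
$K^\lambda$. If it is zero, then so is $(\ad M_i)^{n'}(M_j)$ for all $n'\ge n$.
As $K$ is generated by the adjoint images, it then has no component in a
positive multiple of $\alpha$, and $K^\lambda=\one$.
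\end{proof}

\begin{remark}\upshape
The graded class of $\B(M)^\lambda$ in the Grothendieck ring of $\C$ is the same
for all $\lambda$ generic for $\alpha$. Indeed, $\lambda=\lambda_\alpha$ for
$\varphi=\lambda+s|\cdot|$, and this $\varphi$ is injective for all but countably
many $s$. A power series with constant term $1$ over a commutative ring is
uniquely a product of such series supported on distinct rays, as one sees by
induction on the degree. Now apply (1). In particular, if objects of $\C$ have
finite length, then ``some $\lambda$'' can be replaced by ``every $\lambda$'' in
the definition of a root.
\end{remark}

\subsection{Real roots and the Cartan graph}

Let $\kappa=(i_1,\dots,i_l)$ be a sequence for which
$R_\kappa(M)=R_{i_l}\cdots R_{i_1}(M)$ is defined. Put
$w_\kappa=s_{i_1}\cdots s_{i_l}$, where $s_{i_k}$ belongs to the tuple
$R_{i_{k-1}}\cdots R_{i_1}(M)$. The vectors $w_\kappa(e_j)$ are the \emph{real
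roots} of $M$. They are primitive, and we denote their set by $\Phi^{\re}(M)$.

\begin{proposition}\label{root:real}
Let $\beta=w_\kappa(e_j)$ and $L=R_\kappa(M)_j$, and let $\lambda$ be generic for
$\beta$. One of the following holds.
\begin{enumerate}
\item $\beta\in\N^I$ and $\B(M)^\lambda\cong\B(L)$, with $L$ in degree $\beta$.
\item $-\beta\in\N^I$ and $\B(M)^\lambda\cong\B(L^*)$, with $L^*$ in degree
$-\beta$.
\end{enumerate}
In particular, $\Phi^{\re}(M)\subseteq\Phi(M)$, and the simple object $M_\beta:=L$
depends up to isomorphism only on $\beta$.
\end{proposition}

\begin{proof}
We use induction on $l$, the case $l=0$ being clear. Put $i=i_1$. The induction
hypothesis applies to $R_i(M)$, the real root $s_i(\beta)$, the map $\lambda s_i$
and the same object $L$.

If $\beta\ne\pm e_i$, then $\lambda(e_i)\ne0$. Theorem~\ref{wall:reflection}
shows that $\B(M)^\lambda$ is $\B(L)$ with $L$ in degree $\beta$, or $\B(L^*)$ with
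$L^*$ in degree $-\beta$. The corresponding degree lies in $\N^I$ because $L$ and
$L^*$ are nonzero.

If $\beta=\pm e_i$, the two wall algebras are $\B(M_i)$ and $\B(M_i^*)$. For
$\beta=e_i$, the induction hypothesis gives $L^*\cong M_i^*$, so (1) holds. For
$\beta=-e_i$, it gives $L\cong M_i^*$, so (2) holds.
\end{proof}

Suppose that $M$ admits all reflections. The isomorphism classes of the tuples
$R_\kappa(M)$, with the Cartan entries $-m_{ij}$, form a semi-Cartan graph
$\mathcal G(M)$ \cite[Remark~5.9]{Li}. Following \cite[Chapter~9]{HS20}, it is a
\emph{Cartan graph} if the following conditions hold at every point $[P]$.
\begin{enumerate}[label=\textnormal{(CG\arabic*)},start=3]
\item $\Phi^{\re}(P)\subseteq\N^I\cup-\N^I$.
\item If $i\ne j$ and $\bar m=|\Phi^{\re}(P)\cap(\N e_i+\N e_j)|$ is finite, then
$(R_jR_i)^{\bar m}(P)\cong P$.
\end{enumerate}

\begin{theorem}\label{root:cartan}
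If $M$ admits all reflections, then $\mathcal G(M)$ is a Cartan graph, and the
sets $\Phi(P)$ form a reduced root system over it. Moreover,
$R_\kappa(M)\cong(M_{w_\kappa(e_j)})_{j\in I}$ for every $\kappa$.
\end{theorem}

\begin{proof}
Proposition~\ref{root:real} gives (CG3) and the last assertion. A positive real
root other than $e_k$ has a positive coordinate that $s_k$ does not change.
Hence $s_k$ maps the positive real roots of $P$ other than $e_k$ bijectively onto
those of $R_k(P)$ other than $e_k$.

It suffices to check (CG4) for $P=M$. The plane $U=\mathbb Re_i+\mathbb Re_j$
contains $2\bar m$ real roots. They lie on distinct rays, and we order them
cyclically. Let $w_l$ belong to the alternating sequence $(i,j,i,\dots)$ of
length $l$. Let $\Pi_l$ be the set of real roots of $M$ in the cone spanned by
$w_l(e_i)$ and $w_l(e_j)$. By (CG3) for the $l$-th tuple, $\Pi_l$ contains one
root from each opposite pair in $U$. It is therefore an interval of $\bar m$
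consecutive roots, with ends $w_l(e_i)$ and $w_l(e_j)$.

By the first paragraph, $\Pi_{l+1}$ arises from $\Pi_l$ by replacing one end
$\beta$ with $-\beta$. Since the indices alternate, the next step removes the end
different from $-\beta$. Thus the interval advances by one position at each
step, always in the same direction, and $\Pi_{2\bar m}=\Pi_0$. So $w=w_{2\bar m}$
permutes $e_i$ and $e_j$. It fixes them because $\det(w|_U)=1$.

For $k\ne i,j$, write $w(e_k)=e_k+u$ with $u\in U$. Then $w^{-1}(e_k)=e_k-u$. The
first vector is a real root of $M$, and the second is a real root of
$(R_jR_i)^{\bar m}(M)$. By (CG3), $u=0$. Hence $w=\id$, and the last assertion of
the theorem gives (CG4).

Finally, the sets $\Phi(P)$ consist of primitive vectors in $\N^I\cup-\N^I$,
contain the $e_i$, and satisfy Theorem~\ref{root:general}(3). Together with
(CG4), these are the axioms of a reduced root system.
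\end{proof}

\subsection{Finite root systems}

\begin{theorem}\label{root:finite}
For a finite tuple $M$ of simple objects of $\C$, the following are equivalent.
\begin{enumerate}
\item $\Phi(M)$ is finite.
\item $M$ admits all reflections and $\Phi^{\re}(M)$ is finite.
\end{enumerate}
In this case $\Phi(M)=\Phi^{\re}(M)$. For each injective $\varphi$, the algebras
$\B(M_\beta)$ embed into $\B(M)$ so that multiplication in order of increasing
slope is a graded isomorphism
\[
 \bigotimes_{\beta\in\Phi_+(M)}\B(M_\beta)\longrightarrow\B(M).
\]
The algebra $\B(M)$ is finite if and only if these conditions hold and every
$\B(M_\beta)$, $\beta\in\Phi_+(M)$, is finite.
\end{theorem}

\begin{proof}
Assume (1). By Theorem~\ref{root:general}(2), $M$ admits the $i$-th reflection
for each $i$. By Theorem~\ref{root:general}(3), $\Phi(R_i(M))$ is again finite.
So $M$ admits all reflections, and (2) follows from
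$\Phi^{\re}(M)\subseteq\Phi(M)$.

Assume (2). Let $\lambda$ be generic for a primitive vector that is not a real
root. Then $\lambda$ vanishes on no real root. If $\lambda(e_i)<0$, replace
$(M,\lambda)$ by $(R_i(M),\lambda s_i)$. This preserves the wall algebra, and it
lowers by one the number of positive real roots on which $\lambda$ is negative.
After finitely many steps, $\lambda(e_i)>0$ for all $i$, and then the wall
algebra is $\one$. Hence $\Phi(M)=\Phi^{\re}(M)$.

The factorization follows from Theorem~\ref{root:general}(1) and
Proposition~\ref{root:real}. If $\B(M)$ is finite, then it has nonzero
components on only finitely many rays, so (1) holds. The factorization now gives
the last assertion.
\end{proof}

\section{Hilbert series of finite Nichols algebras}\label{sec:hilb}
Theorem~\ref{root:finite} reduces the Hilbert series of a finite Nichols algebra
to the case of a simple generating object. We compute it in that case from a
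Shapovalov morphism.

\subsection{A trace formula}

In this subsection and the next, $\C$ is a ribbon fusion category over
$\mathbb C$, with twist $\theta$, trace $\Tr$ and dimension $d$. We use the
following standard facts \cite[Chapters~4 and~8]{EGNO}. Simple objects have nonzero
dimension. Both partial traces of $c_{Y,Y}$ equal $\theta_Y$. The twist has finite
order, by Vafa's theorem. For simple $X$, the formula
\[
 \chi_X(Y)=\Tr(c_{X,Y}c_{Y,X})/d(X)
\]
defines a character of the Grothendieck ring.

Let $V$ be simple, and regard $\theta_V$ as a scalar. Suppose that
$B=\B(V)=\bigoplus_{n=0}^NB_n$ is finite, with $g=B_N\ne0$. The theory of
integrals \cite{BKLT,Tak} gives Poincar\'e duality: $g$ is invertible, and the
products $B_{N-n}\ot B_n\to g$ are nondegenerate. In particular,
$B_{N-1}\cong V^*\ot g$ is simple. Put
\[
 h_X(t)=\sum_{n=0}^N\chi_X(B_n)t^n.
\]
On $V^{\ot n}\subseteq T(V)$, the square of the antipode is the full twist braid.
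Hence
\begin{equation}\label{hilb:S2}
 S^2\theta^{-1}|_{B_n}=\theta_V^{-n}\id_{B_n}.
\end{equation}

\begin{lemma}\label{hilb:trace}
For every graded endomorphism $f$ of the object $B$,
\[
 m(\id\ot Sf)\Delta|_g=\Tr(S^2\theta^{-1}f)\,\id_g.
\]
\end{lemma}

\begin{proof}
Put $\omega=\Delta|_g$. In the algebra $B\ot B$, the convolution product of
$\Delta$ and $\eta\ot S$ is $\id\ot\eta$. Multiply this identity on the left by
$\omega$. Since $\Delta$ is multiplicative and $gB_n=0$ for $n>0$, we obtain
\[
 (m\ot\id)(\id\ot c_{B,B})(\omega\ot\id_B)=(\id\ot m)(\omega\ot S).
\]
Project the first tensor factor onto $g$. With $b:B\ot B\to g$ the top component
of $m$, this gives
\[
 (b\ot\id)(\id\ot c_{B,B})(\omega\ot\id_B)=\id_g\ot S.
\]
Compose with $\id_g\ot f'$, where $f'=\theta^{-1}Sf$, and take the right partial
trace over $B$. The partial trace of $(\id\ot f')c_{B,B}$ is $\theta f'=Sf$. Hence
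$b(\id\ot Sf)\omega=\Tr(f'S)\id_g$, which is the assertion.
\end{proof}

The next result is a special case of the braided form of Radford's formula for
$S^4$ \cite{BKLT}. We prove it directly in order to fix the conventions.

\begin{lemma}\label{hilb:radford}
We have $c_{V,g}c_{g,V}=\theta_V^{-2}\id_{g\ot V}$.
\end{lemma}

\begin{proof}
Put $W=B_{N-1}$. Let $\omega:g\to W\ot V$ and $\omega':g\to V\ot W$ be the
components of $\Delta$. Let $b:W\ot V\to g$ and $b':V\ot W\to g$ be the products.
Apply $\Delta$ to $gV=0$ and $Vg=0$. The components of bidegrees $(N,1)$ and
$(1,N)$ give
\begin{align*}
 (b\ot\id_V)(\id_W\ot c_{V,V})(\omega\ot\id_V)&=-\id, &
 (\id_V\ot b)(\omega'\ot\id_V)&=-c_{g,V},\\
 (\id_V\ot b')(c_{V,V}\ot\id_W)(\id_V\ot\omega')&=-\id, &
 (b'\ot\id_V)(\id_V\ot\omega)&=-c_{V,g}.
\end{align*}
Partial traces of the left column yield
$b\omega=b'\omega'=-\theta_V^{-1}d(V)\id_g$. Since $W$ is simple, the right
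partial trace of $\omega b$ is a scalar $a$. From $a\,d(W)=\Tr(b\omega)$ and
$d(W)=d(V)d(g)$ we get $a=-\theta_V^{-1}$. The right column gives
\[
 c_{V,g}c_{g,V}=(b'\ot\id_V)(\id_V\ot\omega b)(\omega'\ot\id_V).
\]
Its right partial trace is $a\,b'\omega'=\theta_V^{-2}d(V)\id_g$. As $g\ot V$ is
simple, the lemma follows.
\end{proof}

\subsection{The Shapovalov morphism}

Let $X$ be simple and $t\in\mathbb C$. For $H=T(V)$ or $H=B$, let $E_t$ act on the
degree-$n$ part of $H$ by $(\theta_Vt)^n$. Define a graded endomorphism of
$H\ot X$ by
\[
 \Psi(t)=(m\ot\id_X)(\id_H\ot SE_t\ot\id_X)
 (\id_H\ot c_{X,H}c_{H,X})(\Delta\ot\id_X).
\]
Write $\Psi_n(t)$ for its degree-$n$ component. The projection $T(V)\to B$
intertwines the two endomorphisms. The following product formula is a form of
the description of adjoint images in~\cite{HS10}.

\begin{lemma}\label{hilb:product}
On $V^{\ot n}\ot X$ we have $\Psi_0(t)=\id$ and, for $n\geq1$,
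\[
 \Psi_n(t)=(\id-t\gamma_n)(\id_V\ot\Psi_{n-1}(t)),\qquad
 \gamma_n=\theta_V\,(\id_{V^{\ot(n-1)}}\ot c_{X,V})\,c_{V,V^{\ot(n-1)}\ot X}.
\]
Moreover, $\gamma_n^n=\theta_X^{-1}\theta_{V^{\ot n}\ot X}$.
\end{lemma}

\begin{proof}
The first tensor factor $V$ is primitive. So the coproduct on
$V\ot V^{\ot(n-1)}$ is a sum of two terms, according to the leg that receives
this factor. The term where it enters the first leg contributes
$\id_V\ot\Psi_{n-1}(t)$.

In the other term, $V$ is braided past the first leg and multiplies the second
leg $Y$ from the left. The antipode acts on $V\ot Y$ as $-c_{V,Y}(\id\ot S)$, and
$E_t$ contributes an extra factor $\theta_Vt$. The hexagon identities and
naturality give
\[
 c_{X,Y\ot V}\,c_{Y\ot V,X}\,(c_{V,Y}\ot\id_X)
 =(\id_Y\ot c_{X,V})\,c_{V,Y\ot X}\,(\id_V\ot c_{X,Y}c_{Y,X}).
\]
So this term contributes $-t\gamma_n(\id_V\ot\Psi_{n-1}(t))$.

The morphism $\theta_V^{-1}\gamma_n$ represents the braid
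$\sigma_n^2\sigma_{n-1}\cdots\sigma_1$ on $n+1$ strands. Its $n$-th power is the
full twist, which acts as $\theta_V^{-n}\theta_X^{-1}\theta_{V^{\ot n}\ot X}$.
\end{proof}

\begin{theorem}\label{hilb:top}
The morphism $\Psi_N(t)$ acts on $g\ot X$ as the scalar $h_X(t)$. We have
$h_X(t)\ne0$ if and only if $\Psi(t)$ is invertible on $B\ot X$. Every zero of
$h_X$ is a root of unity.
\end{theorem}

\begin{proof}
Since $g\ot X$ is simple, $\Psi_N(t)$ is a scalar. Let $F$ be $d(X)^{-1}$ times
the right partial trace of $c_{X,B}c_{B,X}$. Then $\Tr(F|_{B_n})=\chi_X(B_n)$.
Taking the partial trace over $X$ shows that our scalar is
$m(\id\ot SE_tF)\Delta|_g$. By Lemma~\ref{hilb:trace} and \eqref{hilb:S2}, it
equals
\[
 \sum_n\theta_V^{-n}(\theta_Vt)^n\chi_X(B_n)=h_X(t).
\]

By naturality, $\gamma_{n+1}$ induces a morphism
$\bar\gamma:V\ot B_n\ot X\to B_n\ot V\ot X$. Lemma~\ref{hilb:product} gives, in
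$B\ot X$,
\[
 \Psi_{n+1}(t)(m\ot\id_X)
 =\bigl(m\ot\id_X-t(m\ot\id_X)\bar\gamma\bigr)(\id_V\ot\Psi_n(t)).
\]
Hence $\ker\Psi(t)$ is a graded left $B$-submodule of $B\ot X$. If it is nonzero,
then it contains $g\ot X$, by Poincar\'e duality. This proves the second
assertion.

Each $\gamma_n$ has finite order. If $t$ is not a root of unity, then
Lemma~\ref{hilb:product} shows that $\Psi_N(t)$ is invertible on
$V^{\ot N}\ot X$. It is therefore an epimorphism on the quotient $g\ot X$, and
$h_X(t)\ne0$.
\end{proof}

We say that a simple object $X$ is of \emph{Frobenius--Perron type} if
$\chi_X=\sigma\circ\FPdim$ for some automorphism $\sigma$ of $\mathbb C$.

\begin{corollary}\label{hilb:obstruction}
Let $V$ be simple with $\B(V)$ finite, and let $X$ be of Frobenius--Perron type.
\begin{enumerate}
\item No simple summand $Y$ of $V\ot X$ satisfies $\theta_Y=\theta_X$.
\item If $V\cong V^*$ and $\id+c_{V,V}$ is invertible, then all simple summands
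of $V\ot X$ have the same twist.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $h_X(1)=\sigma(\FPdim B)\ne0$, so $\Psi(1)$ is invertible on $B\ot X$. On
a summand $Y$ of $V\ot X$, the morphism $\Psi_1(1)$ acts by
$1-\theta_Y/\theta_X$. This proves (1).

In (2) we have $B_2=V\ot V$, so $\id-\gamma_2$ is invertible. Composition with
$\gamma_2$ is an involution of $\Hom(X,V\ot V\ot X)$, by Lemma~\ref{hilb:product}.
It has no eigenvalue $1$, so it is $-\id$. Let $u:\one\to V\ot V$ be a
coevaluation. Then $c_{V,V}u$ is a nonzero multiple of $u$, and
\[
 \gamma_2=\theta_V(\id_V\ot c_{X,V}c_{V,X})(c_{V,V}\ot\id_X).
\]
Hence $(\id_V\ot c_{X,V}c_{V,X})(u\ot\id_X)$ is a multiple of $u\ot\id_X$. By
duality, $c_{X,V}c_{V,X}$ is a scalar. It acts on a summand $Y$ by
$\theta_Y/(\theta_V\theta_X)$, which proves (2).
\end{proof}

\subsection{Cyclotomic Hilbert series}

\begin{theorem}\label{hilb:cyclotomic}
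Let $\C$ be a braided fusion category over $\mathbb C$, and let
$\chi:K_0(\C)\to\mathbb C$ be a ring homomorphism. If $V\in\C$ and $\B(V)$ is
finite, then every zero of $\sum_n\chi(\B(V)(n))t^n$ is a root of unity.
\end{theorem}

\begin{proof}
For $V=0$ the polynomial is $1$. Otherwise, Theorem~\ref{root:finite} expresses it
as the product of the corresponding polynomials of the $\B(M_\beta)$, evaluated
at $t^{|\beta|}$. So we may assume that $V$ is simple.

Exact braided monoidal functors preserve Nichols algebras
\cite[Lemma~2.8]{Li}. Let $\widetilde\C$ be the spherical fusion category
of~\cite{ENO}, whose objects are objects $Y\in\C$ equipped with a suitable
isomorphism $Y\cong Y^{**}$. The forgetful tensor functor $\widetilde\C\to\C$ is
faithful, and each simple object of $\C$ lifts to a simple object. The braiding
also lifts, because the double dual functor is braided. Pulling back $\chi$, we
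may assume that $\C$ is spherical.

The braiding embeds $\C$ as a full braided subcategory of its Drinfeld center
$\mathcal Z$, which is modular. The algebra $K_0(\mathcal Z)\ot\mathbb C$ is
commutative and semisimple, and its characters are the $\chi_X$ with
$X\in\mathcal Z$ simple \cite[Chapter~8]{EGNO}. Thus $\chi$ is the restriction of
some $\chi_X$, and Theorem~\ref{hilb:top} applies in $\mathcal Z$.
\end{proof}

\begin{corollary}\label{hilb:groups}
Let $V$ be a Yetter--Drinfeld module over a finite-dimensional semisimple complex
Hopf algebra $H$, with $\dim\B(V)<\infty$. Then the Hilbert series of $\B(V)$ is a
product of cyclotomic polynomials. If $H=\mathbb CG$, then for every $x\in G$ all
zeros of the graded trace of $x$ on $\B(V)$ are roots of unity.
\end{corollary}

\begin{proof}
The finite-dimensional Yetter--Drinfeld modules form a braided fusion category.
The dimension and the trace of $x$ are characters of its Grothendieck ring. The
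Hilbert series has nonnegative integer coefficients and constant term $1$.
\end{proof}

\section{Applications to fusion categories of type \texorpdfstring{$A_1$}{A1}}\label{sec:app}

We apply Lemma~\ref{hilb:radford} and Corollary~\ref{hilb:obstruction}. The
Nichols algebra of a direct summand of $V$ embeds into $\B(V)$, so the main task
is to treat simple objects. Throughout this section, $p=k+2$.

\subsection{Nichols algebras in \texorpdfstring{$SU(2)_k$}{SU(2)k}}

Let $k\geq1$. The simple objects $V_0=\one,V_1,\dots,V_k$ of $SU(2)_k$ are
self-dual. The product $V_a\ot V_b$ is the sum of the $V_l$ with
$|a-b|\le l\le\min(a+b,2k-a-b)$ and $l\equiv a+b\pmod 2$. For the standard ribbon
structure \cite[Section~3.3]{BK},
\[
 \theta_a=\exp\Bigl(\frac{\pi\mathrm i\,a(a+2)}{2p}\Bigr),\qquad
 \chi_{V_b}(V_a)=\sum_{j=0}^a\xi^{(b+1)(a-2j)},\qquad \xi=e^{\pi\mathrm i/p}.
\]
Since $\chi_{V_0}=\FPdim$, the object $V_b$ is of Frobenius--Perron type whenever
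$b+1$ is coprime to $2p$. The invertible objects are $V_0$ and $V_k$. The double
braiding of $V_k$ with $V_a$ is $(-1)^a$, and $c_{V_k,V_k}=\mathrm i^k$.

\begin{theorem}\label{app:su2}
Let $V\in SU(2)_k$ be nonzero. Then $\B(V)$ is finite if and only if either $k$ is
odd and $V\cong V_k$, or $k\equiv2\pmod4$ and $V\cong V_k^{\oplus r}$ for some
$r\ge1$.
\end{theorem}

\begin{proof}
Suppose that $\B(V_a)$ is finite for some $a<k$.
Corollary~\ref{hilb:obstruction}(1) with $X=\one$ gives $\theta_a\ne1$.
Lemma~\ref{hilb:radford} gives $\theta_a^2\in\{1,(-1)^a\}$.

Let $a$ be even. Then $\theta_a=-1$, that is, $a(a+2)\equiv2p\pmod{4p}$. Since
$8\mid a(a+2)$, we get $4\mid p$. Hence $k$ is even and $a\le k-2$. The integer
$k/2=p/2-1$ is coprime to $2p$, so $X=V_{k/2-1}$ is of Frobenius--Perron type.
The fusion rules show that $X$ is a summand of $V_a\ot X$. This contradicts
Corollary~\ref{hilb:obstruction}(1).

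Let $a$ be odd. Then $a(a+2)$ is odd, so $\theta_a^2\ne1$. Thus $\theta_a^2=-1$,
that is, $a(a+2)\equiv p\pmod{2p}$. Hence $p$ and $k$ are odd, and $a\le k-2$. Each
summand $V_l$ of $V_a\ot V_a$ has even $l$, so $\theta_l^p=1$. The square of the
braiding acts on it by $\theta_l/\theta_a^2=-\theta_l\ne1$. Therefore
$\id+c_{V_a,V_a}$ is invertible. Since $k$ is coprime to $2p$, the object
$X=V_{k-1}$ is of Frobenius--Perron type. But
\[
 V_a\ot X\cong V_{k-1-a}\oplus V_{k+1-a},\qquad
 \theta_{k+1-a}/\theta_{k-1-a}=e^{2\pi\mathrm i(k+1-a)/p}\ne1.
\]
This contradicts Corollary~\ref{hilb:obstruction}(2).

It remains to consider $V=V_k^{\oplus r}$. Its quantum symmetrizers are those of
the vector space $\mathbb C^r$ with braiding $x\ot y\mapsto q\,y\ot x$, where
$q=\mathrm i^k$. For $q=1$ we obtain the symmetric algebra, and for $q=-1$ the
exterior algebra. For $q=\pm\mathrm i$ and $r=1$ we obtain $\mathbb C[x]/(x^4)$.
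For $q=\pm\mathrm i$ and $r\ge2$, the equality $q^2=q^{-2}$ shows that there is a
braided subspace of affine Cartan type $A_1^{(1)}$. Its Nichols algebra is
infinite-dimensional~\cite{Hec06}.
\end{proof}

\subsection{\texorpdfstring{$PSU(2)_k$}{PSU(2)k} and Virasoro minimal models}

Let $k\ge3$ be odd. The categories $PSU(2)_k$ and
$\operatorname{Rep}\mathcal M(2,p)$ have the same fusion rules. With simple objects
labelled $X_0=\one,\dots,X_{(p-3)/2}$ and $\zeta=e^{2\pi\mathrm i/p}$, the twists are
$\zeta^{\pm a(a+1)}$ and $\zeta^{2a(a+1)}$, respectively \cite[Section~6]{Li}.

\begin{theorem}\label{app:psu}
Let $k\ge3$ be odd. Let $\C$ be a ribbon fusion category with the fusion rules of
$PSU(2)_k$ whose twist has odd order. Then $\B(V)$ is infinite for every nonzero
$V\in\C$. This applies to $PSU(2)_k$ and to $\operatorname{Rep}\mathcal M(2,p)$.
\end{theorem}

\begin{proof}
The characters of the fusion ring are
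\[
 X_a\longmapsto\sum_{|j|\le a}\zeta^{uj}
 =\frac{\sin((2a+1)u\pi/p)}{\sin(u\pi/p)},\qquad 1\le u\le\frac{p-1}2,
\]
and $u=1$ gives $\FPdim$. If $e=\gcd(u,p)>1$, the character vanishes on the simple
object with $2a+1=p/e$. So the dimension $d=\chi_{\one}$ corresponds to some $u$
coprime to $p$, and $\one$ is of Frobenius--Perron type.

Suppose that $V$ is simple and $\B(V)$ is finite. The only invertible object is
$\one$, so Lemma~\ref{hilb:radford} gives $\theta_V^2=1$. Hence $\theta_V=1$. This
contradicts Corollary~\ref{hilb:obstruction}(1) for $X=\one$.
\end{proof}

\subsection{Finite Hopf algebras}

The following statement sharpens \cite[Corollary~6.7]{Li}. Only one of the two
hypotheses imposed there is needed, and the Hopf algebra turns out to be trivial.

\begin{corollary}
Let $\C$ be $PSU(2)_k$ with $k\geq3$ odd, $SU(2)_k$ with $4\mid k$, or
$\operatorname{Rep}\mathcal M(2,p)$ with $p\ge5$ odd. Every Hopf algebra $H\in\C$ has
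$P(H)=0$. If the coradical of $H$ is $\one$, or if the quotient of $H$ by its
Jacobson radical is $\one$, then $H\cong\one$.
\end{corollary}

\begin{proof}
The inclusion $\iota$ of the primitive subobject $V=P(H)$ extends to a Hopf algebra
morphism $f:T(V)\to H$. Put
$\delta_n=(\id-\eta\varepsilon)^{\ot n}\Delta^{(n-1)}$. Then $\delta_nf$ vanishes
on $V^{\ot l}$ for $l<n$. On $V^{\ot n}$ it is the quantum symmetrizer followed by
$\iota^{\ot n}$. If $V\ne0$, all symmetrizers are nonzero by
Theorems~\ref{app:su2} and~\ref{app:psu}. The subobjects
$f(\bigoplus_{l\le n}V^{\ot l})$ then increase strictly, although $H$ has finite
length. Hence $P(H)=0$.

If the coradical is $\one$, the next term of the coradical filtration is
$\one\oplus P(H)=\one$, and so $H\cong\one$. The other case follows by applying
this to $H^*$.
\end{proof}

\section*{Declaration of AI assistance}
This paper was written by an AI system.

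\end{document}
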